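\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\bla}{\bm{\lambda}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\HH}{\mathscr{H}}

\begin{document}

\title[Murnaghan--Nakayama rule by partial fractions]{The Murnaghan--Nakayama rule for the cyclotomic Hecke algebra by partial fractions}
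\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Murnaghan--Nakayama rule of Jing and Liu for the characters of the cyclotomic Hecke algebra $\HH_{m,n}(q,\bm u)$ on Shoji's standard elements. Shoji's generators act on standard tableaux through a limit of the seminormal matrices, and the resulting traces are evaluated by one partial fraction expansion. The computation needs no Schur--Weyl duality, Frobenius formula or symmetric functions. It allows the cycles of a standard element to come in any order and to carry any exponents.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Murnaghan--Nakayama rule computes a character of the symmetric group by stripping ribbons from a Young diagram. Ram \cite{Ram} found its analogue for the Iwahori--Hecke algebra of type $A$, where the strips may be disconnected. He deduced it from a Frobenius formula, which came in turn from quantum Schur--Weyl duality.

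The same route has been followed for the cyclotomic Hecke algebra $\HH_{m,n}(q,\bm u)$ of Ariki and Koike \cite{AK}. Sakamoto and Shoji \cite{SS} proved a Schur--Weyl duality. Shoji \cite{Sho} found a second presentation of the algebra, used it to define standard elements on which the characters are determined, and derived a Frobenius formula for these elements from the duality. Jing and Liu \cite{JL} then obtained a Murnaghan--Nakayama rule. They combined Shoji's formula with a rule for multiplying a Schur function by a one-row Hall--Littlewood function, which they extracted by $\la$-ring calculus from an identity for Macdonald polynomials \cite{JLa}. Their later work on these characters \cite{JLb} also starts from the Frobenius formula.

A different method is due to Greene \cite{Gre}, who summed the diagonal entries of Young's seminormal matrices with the help of a theorem on M\"obius functions of planar posets. Other treatments of his sums appear in \cite{BF,Mes} and, by interpolation, in \cite{Ily}. Halverson and Ram \cite{HR} extended the poset theorem and applied it to $\HH_{m,n}(q,\bm u)$. Their elements are built from Jucys--Murphy elements and differ from Shoji's, and their coefficients depend on the contents of the boxes.

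\subsection{Aims}
Our aim is to read the rule of Jing and Liu directly from the irreducible modules. We quote two results, both of which serve to define the quantities in the rule: the Ariki--Koike construction of the irreducible modules, and Shoji's presentation. No character formula is quoted.

The proof rests on two observations. First, when the ratios $u_c/u_{c+1}$ tend to $0$ in the seminormal matrices, the limit satisfies Shoji's relations. In this limit a tableau contributes to the trace of a cycle only if it fills the components of the shape from left to right. This explains why the last nonempty component alone determines the power of $\bm u$ in the rule. Second, the remaining sum over tableaux becomes easy once one extra variable is attached to the last box. The sum is then a product of linear factors and their inverses, and the recursion that removes the last box is the partial fraction expansion of that product.

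The idea of summing diagonal entries is taken from \cite{Gre,HR}. The value of our key sum at $y=0$ is \cite[Theorem 2.17]{HR}, and that theorem has related formulas in which the first box is weighted. The short induction in Lemma \ref{l:key} replaces the poset theory used there. The limit modules are also known in other forms. Shoji constructs the irreducible modules by induction from subalgebras, and tableau formulas are given in \cite{CP} for the Yokonuma--Hecke algebra, which is isomorphic to Shoji's algebra \cite{ER,KK}.

\subsection{Main results}
Let $\mathcal P_{n,m}$ be the set of $m$-multipartitions of $n$. Write $\chi^{\bla}_{\bmu}=\chi^{\bla}(g(\bmu))$, where $\chi^{\bla}$ is an irreducible character and $g(\bmu)$ a standard element. We prove the main theorem of \cite{JL}, which is Corollary 3.4 of that paper.

\begin{mainthm}[Theorem \ref{t:MN}]\label{t:A}
Let $\bla,\bmu\in\mathcal P_{n,m}$, and let $k=\mu^{(r)}_j$ be any part of any component $\mu^{(r)}$ of $\bmu$. Then
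\begin{align*}
\chi^{\bla}_{\bmu}=\frac{q^{k}}{q-q^{-1}}\sum_{\bnu}\wt(\bla/\bnu;q^{-2},\bm u,r)\,\chi^{\bnu}_{\bmu\setminus\mu^{(r)}_j}.
\end{align*}
Here $\bla/\bnu$ ranges over the generalized multi-ribbons with $k$ boxes, the weight is given by \eqref{e:wt}, and $\bmu\setminus\mu^{(r)}_j$ is $\bmu$ without the chosen part.
\end{mainthm}

\subsection{Organization}
Section \ref{s:pre} fixes notation and states the two quoted results. Section \ref{s:MN} contains the proof, followed by an example and two remarks.

\section{Preliminaries}\label{s:pre}

We work over $\mathbb K=\mathbb C(q,u_1,\dots,u_m)$ and put $z=q-q^{-1}$.

\subsection{Multipartitions and tableaux}
For multipartitions $\bnu\subset\bla$, the \emph{shape} $\bth=\bla/\bnu$ is the $m$-tuple of skew diagrams $\theta^{(c)}=\la^{(c)}/\nu^{(c)}$. A box $a$ in row $i$ and column $j$ of $\theta^{(c)}$ has \emph{color} $c(a)=c$, and we put $x_a=q^{2(j-i)}$. A \emph{standard tableau} is a list $T=(T_1,\dots,T_k)$ of all boxes of $\bth$ in which every box precedes its right and lower neighbors. Let $\Std(\bth)$ be the set of these lists, and let $s_jT$ be $T$ with $T_{j-1}$ and $T_j$ exchanged.

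A skew diagram $\theta$ with no $2\times2$ block is a \emph{generalized ribbon}. Each of its connected components is a path of boxes moving right and up. Let $cc(\theta)$ count these components, and let $hor(\theta)$ and $ht(\theta)$ count the horizontally and vertically adjacent pairs of boxes. Thus a component with $p$ rows contributes $p-1$ to the height $ht(\theta)$, and
\begin{align}\label{e:count}
|\theta|=hor(\theta)+ht(\theta)+cc(\theta).
\end{align}
A shape $\bth$ is a \emph{generalized multi-ribbon} if every $\theta^{(c)}$ is a generalized ribbon. The weights of \cite{JL} are
\begin{align}\label{e:wt}
\wt(\theta;t)=(1-t)^{cc(\theta)}(-t)^{ht(\theta)},\qquad
\wt(\bth;t,\bm u,r)=u_{\bth}^{\,r}\prod_{c=1}^m\wt(\theta^{(c)};t),
\end{align}
where $u_{\bth}=u_c$ for the largest $c$ with $\theta^{(c)}\neq\varnothing$.

If a skew diagram has two boxes on one diagonal, it contains the whole square that they span. This has two consequences.
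\begin{itemize}
\item[(D1)] If consecutive boxes $a,b$ of a standard tableau have the same color, then $x_a\ne x_b$.
\item[(D2)] The values $x_a$ of the boxes of a generalized ribbon are distinct.
\end{itemize}

\subsection{The cyclotomic Hecke algebra and its irreducible modules}
The algebra $\HH_{m,n}=\HH_{m,n}(q,\bm u)$ has generators $g_1,\dots,g_n$. The elements $g_2,\dots,g_n$ satisfy the type $A$ relations
\begin{align}\label{e:typeA}
g_j^2=zg_j+1,\qquad g_jg_{j+1}g_j=g_{j+1}g_jg_{j+1},\qquad g_ig_j=g_jg_i\quad(|i-j|>1).
\end{align}
The other relations are $\prod_c(g_1-u_c)=0$, $g_1g_2g_1g_2=g_2g_1g_2g_1$, and $g_1g_j=g_jg_1$ for $j>2$. Fix a primitive $m$-th root of unity $\zeta$. At the \emph{group point} $q=1$, $u_c=\zeta^{c-1}$, these relations present the complex reflection group $\mathscr W_{m,n}$ of type $G(m,1,n)$.

\begin{thm}[{\cite{AK}; see \cite[(2.3) and Theorem 2.4]{HR}}]\label{t:AK}
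For $\bla\in\mathcal P_{n,m}$, take the space with basis $v_T$, $T\in\Std(\bla)$, and set $v_T=0$ for nonstandard $T$. Put $\tilde d(a,b)=z\big/\big(1-\frac{u_{c(a)}x_a}{u_{c(b)}x_b}\big)$. The formulas
\begin{align*}
g_1v_T=u_{c(T_1)}v_T,\qquad
g_jv_T=\tilde d(T_{j-1},T_j)\,v_T+\big(q^{-1}+\tilde d(T_{j-1},T_j)\big)v_{s_jT}\quad(j\geq2)
\end{align*}
define a complete set of inequivalent irreducible $\HH_{m,n}$-modules. At the group point they specialize to a complete set of inequivalent irreducible $\mathscr W_{m,n}$-modules.
\end{thm}

We write $\chi^{\bla}$ for the character of this module and $\phi^{\bla}$ for that of its specialization. For $n=0$ the algebra is $\mathbb K$ and $\chi^{\varnothing}(1)=1$.

\subsection{Shoji's presentation and the standard elements}
Let $\HH^\natural_{m,n}$ be generated by $g_2,\dots,g_n$ and commuting elements $\xi_1,\dots,\xi_n$, subject to \eqref{e:typeA} and
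\begin{gather}
\prod_{c=1}^m(\xi_i-u_c)=0,\qquad g_j\xi_i=\xi_ig_j\quad(i\neq j-1,j),\label{e:easy}\\
g_j\xi_j-\xi_{j-1}g_j=\xi_jg_j-g_j\xi_{j-1}=z(\xi_j-\xi_{j-1})P_j.\label{e:mixed}
\end{gather}
Here $P_j=\sum_{c<c'}E_c(\xi_{j-1})E_{c'}(\xi_j)$, and $E_c$ is the polynomial of degree less than $m$ with $E_c(u_{c'})=\delta_{cc'}$.\footnote{In Shoji's notation $E_c=\Delta^{-1}F_c$. The sign in \eqref{e:mixed} agrees with \cite[Definition 2.1]{KK} and with the tensor space operators in \cite[Section 6]{JL}. It is printed reversed in \cite[Section 2.2]{JL}.}

\begin{thm}[{\cite[Section 3]{Sho}}]\label{t:Sho}
There is an isomorphism $\HH_{m,n}\to\HH^\natural_{m,n}$ that fixes $g_2,\dots,g_n$ and sends
\begin{align}\label{e:g1}
g_1\longmapsto g_2^{-1}\cdots g_n^{-1}\,S_n\cdots S_2\,\xi_1,\qquad\text{where } S_j=g_j-zP_j.
\end{align}
\end{thm}

We identify the two algebras in this way. Let $\gamma=((k_1,r_1),\dots,(k_p,r_p))$ be a sequence of pairs of integers with $k_i\ge1$, $r_i\geq0$ and $\sum k_i=n$. Put $n_i=k_1+\dots+k_i$ and
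\begin{align}\label{e:standard}
g(\gamma)=\prod_{i=1}^p\xi_{n_i}^{\,r_i}\,g_{n_i}g_{n_i-1}\cdots g_{n_{i-1}+2}.
\end{align}
The \emph{standard element} $g(\bmu)$ is obtained by taking for $\gamma$ the pairs $(\mu^{(r)}_j,r)$, ordered first by $r$ and then by $j$.\footnote{The definition in \cite[Section 2.2]{JL} prints the exponent of $\xi$ as $r-1$, while the character formulas there have $u_c^r$. The case $n=1$ shows that the two exponents must agree. Theorem \ref{t:MN} holds for all exponents, so it covers both normalizations.}

\section{Murnaghan--Nakayama rule for the cyclotomic Hecke algebra}\label{s:MN}

\subsection{A seminormal form for Shoji's generators}
For consecutive boxes $a,b$ of a standard tableau, (D1) allows us to define
\begin{align}\label{e:d}
d(a,b)=\begin{cases}
z&\text{if }c(a)<c(b),\\
z/(1-x_a/x_b)&\text{if }c(a)=c(b),\\
0&\text{if }c(a)>c(b).
\end{cases}
\end{align}

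\begin{prop}\label{p:module}
Let $\bth$ be a shape with $n$ boxes, and let $V^{\bth}$ have basis $v_T$, $T\in\Std(\bth)$. The formulas
\begin{align}\label{e:action}
\xi_iv_T=u_{c(T_i)}v_T,\qquad
g_jv_T=d(T_{j-1},T_j)\,v_T+\big(q^{-1}+d(T_{j-1},T_j)\big)v_{s_jT}
\end{align}
make $V^{\bth}$ an $\HH^\natural_{m,n}$-module. For $\bla\in\mathcal P_{n,m}$, the character of $V^{\bla}$ is $\chi^{\bla}$.
\end{prop}

\begin{proof}
First let $\bth=\bla$. After the substitution $u_c=\varepsilon^{-c}$, each $\tilde d(a,b)$ is regular at $\varepsilon=0$ with value $d(a,b)$. The relations \eqref{e:typeA} do not involve $\bm u$, so they pass from Theorem \ref{t:AK} to \eqref{e:action}. The relations \eqref{e:easy} are clear. With $a=T_{j-1}$ and $b=T_j$, each of the three expressions in \eqref{e:mixed} sends $v_T$ to $(u_{c(b)}-u_{c(a)})\,d(a,b)\,v_T$. So $V^{\bla}$ is a module. For $\bth=\bla/\bnu$, restrict to the span of the $v_T\in V^{\bla}$ for which $T$ begins with a fixed standard tableau of $\bnu$, and shift the indices by $|\bnu|$.

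It remains to identify the character. At the group point, $d$ and $\tilde d$ are regular and equal: they coincide for equal colors, and both vanish there for different colors. Also $z=0$ at this point, so \eqref{e:g1} specializes to $\xi_1$. Hence $V^{\bla}$ has the same specialization as the module in Theorem \ref{t:AK}. Write its character as $\sum_{\brho}N_{\brho}\chi^{\brho}$ with integers $N_{\brho}$. Specializing gives $\phi^{\bla}=\sum_{\brho}N_{\brho}\phi^{\brho}$, and so $N_{\brho}=\delta_{\brho\bla}$.
\end{proof}

\subsection{A partial fraction identity}
In this subsection $\theta$ is a single skew diagram, with $k$ boxes of one color. Let $y$ be a variable, and put
\begin{align*}
D_a(y)=\frac{z}{1-x_ay},\qquad
G_\theta(y)=\sum_{T\in\Std(\theta)}d(T_1,T_2)\cdots d(T_{k-1},T_k)\,D_{T_k}(y),\qquad G_\varnothing(y)=1.
\end{align*}
Note that $d(a,b)=D_a(x_b^{-1})$. This equals $q$ if $b$ is the right neighbor of $a$, and $-q^{-1}$ if $b$ is the lower neighbor of $a$. Let $e_\theta(a)\in\{0,1,2\}$ be the number of these two neighbors of $a$ that lie in $\theta$. Call $b\in\theta$ a \emph{corner} if $e_\theta(b)=0$.

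\begin{lem}\label{l:key}
If $\theta$ contains a $2\times2$ block, then $G_\theta(y)=0$. Otherwise $G_\theta(y)$ equals
\begin{align*}
\Phi_\theta(y):=q^{hor(\theta)}(-q^{-1})^{ht(\theta)}\prod_{a\in\theta}D_a(y)^{1-e_\theta(a)},
\end{align*}
and in particular $G_\theta(0)=q^{k}\,\wt(\theta;q^{-2})$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Sorting the tableaux by their last box gives
\begin{align}\label{e:rec}
G_\theta(y)=\sum_{b\text{ corner}}G_{\theta-b}(x_b^{-1})\,D_b(y).
\end{align}

Suppose that $\theta$ has no $2\times2$ block. By \eqref{e:count}, the exponents $1-e_\theta(a)$ add up to $cc(\theta)\geq1$, so $\Phi_\theta$ vanishes at $y=\infty$. By (D2) its poles are simple, and they are the points $x_b^{-1}$ with $b$ a corner. Therefore $\Phi_\theta=\sum_b\kappa_bD_b$, where $\kappa_b$ is the value of $\Phi_\theta/D_b$ at $y=x_b^{-1}$. By the definition of $\Phi$,
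\begin{align*}
\frac{\Phi_\theta(y)}{D_b(y)}=\Phi_{\theta-b}(y)\prod_a\frac{d(a,b)}{D_a(y)},
\end{align*}
where $a$ runs over the left and upper neighbors of $b$ in $\theta$. At $y=x_b^{-1}$ the last product is $1$. By induction $\kappa_b=G_{\theta-b}(x_b^{-1})$, and \eqref{e:rec} gives $G_\theta=\Phi_\theta$. Setting $y=0$ and using \eqref{e:count} again, we get
\begin{align*}
G_\theta(0)=q^{hor(\theta)}(-q^{-1})^{ht(\theta)}z^{cc(\theta)}=q^k(-q^{-2})^{ht(\theta)}(1-q^{-2})^{cc(\theta)}.
\end{align*}

Now suppose that $\theta$ has a $2\times2$ block, and let $b$ be a corner. If $\theta-b$ still has such a block, then $G_{\theta-b}=0$. Otherwise $b$ is the southeast box of the block, whose northwest box $a$ satisfies $x_a=x_b$ and $e_{\theta-b}(a)=2$. Then $G_{\theta-b}=\Phi_{\theta-b}$ has the factor $D_a(y)^{-1}$, which vanishes at $y=x_b^{-1}$. Its other factors are regular there by (D2). So every term of \eqref{e:rec} is zero.
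\end{proof}

\subsection{Murnaghan--Nakayama rule}
Let $\mathcal F$ be the vector space whose basis is the set of all partitions, so that the multipartitions form a basis of $\mathcal F^{\otimes m}$. Define operators $Q_k$ ($k\geq0$) on $\mathcal F$ and $R_{k,r}$ ($k\geq1$, $r\geq0$) on $\mathcal F^{\otimes m}$ by
\begin{align*}
Q_k\la=q^k\sum_{\nu}\wt(\la/\nu;q^{-2})\,\nu,\qquad
R_{k,r}\bla=\frac{q^k}{z}\sum_{\bnu}\wt(\bla/\bnu;q^{-2},\bm u,r)\,\bnu.
\end{align*}
The sums run over the generalized ribbons $\la/\nu$ and the generalized multi-ribbons $\bla/\bnu$ with $k$ boxes. In particular, $Q_0$ is the identity.

\begin{prop}\label{p:trace}
Let $\gamma$ be as in \eqref{e:standard} and let $|\bla/\bnu|=n$. The trace of $g(\gamma)$ on $V^{\bla/\bnu}$ is the coefficient of $\bnu$ in $R_{k_1,r_1}\cdots R_{k_p,r_p}\bla$.
\end{prop}

\begin{proof}
Each $g_j$ occurs at most once in $g(\gamma)$, and a nonempty product of distinct simple transpositions is never the identity. Hence, by \eqref{e:action}, each diagonal entry of $g(\gamma)$ is the product of the corresponding diagonal entries of its factors. Cut each tableau into consecutive segments of lengths $k_1,\dots,k_p$. The trace becomes the sum of $\prod_iW_{r_i}(\bnu_i/\bnu_{i-1})$ over the chains $\bnu=\bnu_0\subset\dots\subset\bnu_p=\bla$ with $|\bnu_i/\bnu_{i-1}|=k_i$, where
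\begin{align*}
W_r(\bth)=\sum_{T\in\Std(\bth)}u_{c(T_k)}^{\,r}\,d(T_1,T_2)\cdots d(T_{k-1},T_k),\qquad k=|\bth|.
\end{align*}

By \eqref{e:d}, a tableau contributes to $W_r(\bth)$ only if its colors weakly increase. Such tableaux are exactly the concatenations of standard tableaux of $\theta^{(1)},\dots,\theta^{(m)}$, in this order. They have $u_{c(T_k)}=u_{\bth}$, and each change of color gives a factor $z$. Since $D_a(0)=z$, it follows that
\begin{align*}
z\,W_r(\bth)=u_{\bth}^{\,r}\prod_{c=1}^mG_{\theta^{(c)}}(0).
\end{align*}
By Lemma \ref{l:key}, this is $q^k\wt(\bth;q^{-2},\bm u,r)$ if $\bth$ is a generalized multi-ribbon, and $0$ otherwise. So the numbers $W_r(\bth)$ are the matrix entries of $R_{k,r}$.
\end{proof}

This already gives the rule for removing the last cycle of $g(\gamma)$. The next lemma lets us remove any other.

\begin{lem}\label{l:commute}
The operators $R_{k,r}$ commute with one another.
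\end{lem}

\begin{proof}
The factor $u_{\bth}$ in \eqref{e:wt} depends only on the sizes $\alpha_c=|\theta^{(c)}|$, so $R_{k,r}$ is a linear combination of the operators $Q_{\alpha_1}\otimes\dots\otimes Q_{\alpha_m}$. It is therefore enough to prove $Q_kQ_l=Q_lQ_k$ for $k,l\geq1$. By Proposition \ref{p:trace} with $m=1$ and exponents $0$, the coefficient of $\nu$ in $Q_kQ_l\la$ is $z^2\,\Tr(C_{k,l},V^{\la/\nu})$, where $|\la/\nu|=k+l$ and
\begin{align*}
C_{k,l}=(g_k\cdots g_2)(g_{k+l}\cdots g_{k+2}).
\end{align*}
The braid that carries $k$ strands across $l$ strands conjugates $C_{k,l}$ to $C_{l,k}$, so their traces agree. Explicitly, let $w(i)=i+l$ for $i\leq k$ and $w(i)=i-k$ for $k<i\leq k+l$, and let $g_w$ be the product of the $g_j$ along a reduced word for $w$. For $j\neq k+1$ the permutation $ws_j=s_{w(j)}w$ is longer than $w$, whence $g_wg_jg_w^{-1}=g_{w(j)}$.
\end{proof}

\begin{thm}\label{t:MN}
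Let $\bla\in\mathcal P_{n,m}$ and let $\gamma$ be as in \eqref{e:standard}. Let $\gamma'$ be obtained from $\gamma$ by deleting any one term $(k,r)$. Then
\begin{align*}
\chi^{\bla}(g(\gamma))=\frac{q^k}{q-q^{-1}}\sum_{\bnu}\wt(\bla/\bnu;q^{-2},\bm u,r)\,\chi^{\bnu}(g(\gamma')),
\end{align*}
where $\bla/\bnu$ ranges over the generalized multi-ribbons with $k$ boxes. The case $g(\gamma)=g(\bmu)$ is Theorem \ref{t:A}.
\end{thm}

\begin{proof}
By Propositions \ref{p:module} and \ref{p:trace}, $\chi^{\bla}(g(\gamma))$ is the coefficient of $\varnothing$ in $R_{k_1,r_1}\cdots R_{k_p,r_p}\bla$. By Lemma \ref{l:commute} we may apply $R_{k,r}$ first. For each $\bnu$ occurring in $R_{k,r}\bla$, the remaining operators contribute $\chi^{\bnu}(g(\gamma'))$, by the same two propositions.
\end{proof}

\subsection{An example and further remarks}

\begin{exmp}
The diagram $\theta=(2,1)$ has two standard tableaux, and Lemma \ref{l:key} reads
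\begin{align*}
G_{(2,1)}(y)=\frac{qz}{1-q^4}\cdot\frac{z}{1-q^{-2}y}-\frac{q^{-1}z}{1-q^{-4}}\cdot\frac{z}{1-q^2y}
=\frac{-z\,(1-y)}{(1-q^2y)(1-q^{-2}y)}.
\end{align*}
The value at $y=0$ shows that $g_3g_2$ has trace $-1$. The box $b$ that completes the square has $x_b=1$, so the zero at $y=1$ gives $G_{(2,2)}=0$.
\end{exmp}

\begin{rem}
Taking the coefficient of $\brho$ instead of $\varnothing$ in the last proof gives the same recursion for the characters of the skew modules $V^{\bla/\brho}$. For $\bnu=\varnothing$ and $g(\gamma)=g(\bmu)$, Proposition \ref{p:trace} is the multi-ribbon tableau formula \cite[Corollary 3.7]{JL}.
\end{rem}

\begin{rem}
The order of deduction in \cite{JL} can now be reversed. Theorem 3.3 of that paper is an identity of symmetric functions. It shows that the Schur coefficients of Shoji's functions $q_{\bmu}(x;q,\bm u)$ satisfy the recursion of Theorem \ref{t:A}. They therefore equal $\chi^{\bla}_{\bmu}$, which is Shoji's Frobenius formula \cite[Theorem 6.14]{Sho}.
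\end{rem}

\end{document}
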